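\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\nor}[1]{\left\|#1\right\|}
\newcommand{\bra}[1]{\left\langle #1\right\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Wavelets on weighted graphs]{Orthonormal wavelet bases\\ on arbitrary weighted graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every finite connected weighted graph carries an orthonormal wavelet basis of Meyer type, with universal constants. The $k$-th wavelet contains only frequencies within a constant factor of the $k$-th eigenvalue $\la_k$ of the Laplacian. It decays almost exponentially beyond distance $\sqrt{\alpha/\la_k}\,\log n$ from a vertex, where $n$ is the number of vertices and $\alpha$ the maximal jump rate. No doubling, ellipticity or heat kernel assumption is made. The factor $\log n$ is optimal in general, and it disappears on planar graphs and on subgraphs of $\Z^N$, whatever the weights. On a vertex-transitive graph every wavelet attains, up to universal constants, the uncertainty bound for a single function. The proof rests on partitions that maximize the probability that the Markov process stays in its initial block up to an exponential time.
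\end{abstract}

\maketitle

\section{Main results, motivations and heuristics}

This paper constructs a wavelet basis and a multiresolution analysis on an arbitrary finite weighted graph. The problem is taken from Avena, Castell, Gaudilli\`ere and M\'elot \cite{ACGM1}. They ask for wavelet-like schemes in this generality, and for a Heisenberg principle telling how well the filters of such a scheme can be localized. We give a construction whose constants do not depend on the graph. We also identify the localization length, which is sharp in the worst case and on every vertex-transitive graph.

\subsection{Wavelet bases and intertwining equations}

Meyer's wavelets on the line \cite{Me} have three properties:
\begin{itemize}
\item[(W1)] they form an orthonormal basis;
\item[(W2)] each of them contains only frequencies of one order of magnitude;
\item[(W3)] each of them is concentrated in a region of the size of its wavelength.
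\end{itemize}
All three make sense on a graph, the frequencies being the eigenvalues of the Laplacian. Any two are easy to obtain. Eigenfunctions satisfy (W1) and (W2), Dirac masses satisfy (W1) and (W3), and suitably filtered Dirac masses satisfy (W2) and (W3). The difficulty is to have the three together.

The approach of \cite{ACGM1,ACGM2} goes through intertwining equations $\Lambda P=\bar P\Lambda$, where the rows of $\Lambda$ are probability measures that serve as low-pass filters. The rows of an exact solution span an invariant subspace, so they are well localized in frequency, but they may be almost linearly dependent. These authors therefore build approximate solutions from random spanning forests, and bound the intertwining error and the degeneracy of the Gram matrix in terms of the spectrum.

We relax the problem in another direction. The span of the filters is only required to lie between two spectral subspaces with comparable thresholds, and the filters may change sign. In exchange the Gram matrix is the identity, the intertwining is exact on low frequencies, and no constant deteriorates with the number of levels.

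\subsubsection*{Structure of the paper}
Sections~\ref{s:notation} and~\ref{s:radius} contain the notation and the definition of the localization length. The results are stated in Section~\ref{s:results} and compared with earlier work in Section~\ref{s:earlier}. Section~\ref{s:heuristics} explains the ideas of the construction. Section~\ref{s:prelim} gathers the tools, and Sections~\ref{s:proof1}--\ref{s:proof3} prove the first three theorems. The appendix deals with infinite graphs.

\subsection{Laplacian, Dirichlet form and metric}\label{s:notation}

Let $\XX$ be a set of $n\ge2$ points. Let $w(x,y)\ge0$, $x\ne y$, be irreducible jump rates, reversible with respect to a probability measure $\mu$. Functions are real-valued, and $\bra{\cdot,\cdot}$ and $\nor{\cdot}$ refer to $\ell_2(\mu)$. The Laplacian $L$, which is the opposite of the Markov generator, and its Dirichlet form are
\[
Lf(x)=\sum_y w(x,y)\big(f(x)-f(y)\big),\qquad
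\EE(f)=\bra{f,Lf}=\frac12\sum_{x,y}\mu(x)w(x,y)\big(f(x)-f(y)\big)^2 .
\]
With $\alpha=\max_x\sum_yw(x,y)$, the eigenvalues of $L$ satisfy
\[
0=\la_0<\la_1\le\dots\le\la_{n-1}\le2\alpha .
\]
We write $E(t)$ for the span of the eigenfunctions with eigenvalue at most $t$. A function \emph{has its frequencies in} an interval if it is a combination of eigenfunctions whose eigenvalues lie in that interval. We set $K_q=q(q+L)^{-1}$. The orthogonal projection onto a subspace $U$ is $P_U$, and $U\ominus U_1=U\cap U_1^\perp$ when $U_1\subset U$. Functions are identified with multiplication operators.

Two points are neighbours if $w(x,y)>0$. We fix a metric $d$ on $\XX$ for which neighbours are at distance at most $1$, for instance the graph distance. We also fix an exponent $0<\gamma<1$, and measure decay with the weights
\[
\Omega_{x,r}(y)=\exp\big((d(x,y)/r)^\gamma\big).
\]

\subsection{The Heisenberg radius}\label{s:radius}

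For a stochastic matrix $p$ on $\XX$, consider the Hellinger distance between its rows,
\[
\rho(x,y)=\Big(\sum_z\big(\sqrt{p(x,z)}-\sqrt{p(y,z)}\big)^2\Big)^{1/2}.
\]
For $q>0$, the \emph{Heisenberg radius} $R(q)$ is the infimum of the $r\ge1$ for which some $p$ satisfies, for every $x$,
\begin{equation}\label{e:radius}
\sum_zp(x,z)\,d(x,z)^2\le r^2,\qquad\sum_yw(x,y)\,\rho(x,y)^2\le q .
\end{equation}
Think of $p$ as a noisy measurement of the position. The first condition bounds its mean square error, and the second one its Fisher information. The function $R$ is finite and non-increasing. It is a weighted, quantitative form of Yu's property A \cite{Yu}.

We will compare $R$ with the uncertainty curve of a single function, defined in the spirit of Agaskar and Lu \cite{AL} by
\[
\Delta(q)=\inf\big\{\nor{d(x,\cdot)f}\ :\ x\in\XX,\ \nor f=1,\ \EE(f)\le q\big\}.
\]

\subsection{Main results}\label{s:results}

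\subsubsection{The wavelet basis}

\begin{theo}\label{t:basis}
There are an absolute constant $C$ and a constant $C_\gamma$, depending on $\gamma$ only, with the following property. For any $(\XX,w,d)$ as above, there are an orthonormal basis $(\psi_k)_{0\le k<n}$ of $\ell_2(\mu)$, with $\psi_0=\ind$, and vertices $x_k$ such that, for all $k\ge1$,
\begin{enumerate}
\item $\psi_k$ has its frequencies in $[\la_k/C,\,C\la_k]$;
\item with $r_k=R(\la_k/C)$,
\[
\nor{\Omega_{x_k,\,C_\gamma r_k}\,\psi_k}\le C_\gamma .
\]
\end{enumerate}
\end{theo}

\noindent{\it Proof:} See Section~\ref{s:proof1}.

\smallskip\noindent{\it Comment:}
The constants depend neither on $n$, nor on the degrees, nor on the weights, and no gap in the spectrum is needed. The restriction $\gamma<1$ is already present on $\Z$, where an exponentially decaying sequence has an analytic Fourier transform and cannot be band-limited. This is an existence theorem: our constants are very large (the proof gives $C=2^{275}$), and we do not provide a fast transform.

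\subsubsection{A Heisenberg principle}

We say that $(\XX,d)$ is \emph{$\beta$-padded}, for some $\beta\ge1$, if for every $r>0$ there is a random partition of $\XX$ into sets of diameter at most $\beta r$ such that each given ball of radius $r$ lies in one set with probability at least $1/2$.

\begin{theo}\label{t:heis}
There is an absolute constant $C'$ such that the following holds for $0<q\le2\alpha$.
\begin{enumerate}
\item On every weighted graph, $R(q)\le C'\sqrt{\alpha/q}\,\log n$.
\item If $(\XX,d)$ is $\beta$-padded, then $R(q)\le4\beta\sqrt{\alpha/q}$.
\item If a group of permutations preserving $w$ and $d$ acts transitively on $\XX$, then $R(2q)\le\max(1,\Delta(q))$. Hence the basis of Theorem~\ref{t:basis}, with $\gamma=1/2$, satisfies
\begin{equation}\label{e:sharp}
\Delta(C\la_k)\le\nor{d(x_k,\cdot)\,\psi_k}\le C'\max\big(1,\Delta(\la_k/(2C))\big),\qquad k\ge1 .
\end{equation}
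\end{enumerate}
The logarithm in {\rm(1)} cannot be improved, for any basis and at any scale:
\begin{enumerate}
\setcounter{enumi}{3}
\item For every $A\ge1$ there are $c,c'>0$ such that, for every integer $\ell\ge1$, there are arbitrarily large weighted graphs of maximal degree $4$, with $3\le\alpha\le4$ and $\la_1=c'/\ell^2$, on which every unit function $f$ with frequencies in $[\la_1/A,A\la_1]$ satisfies, for the graph distance,
\[
\min_x\nor{d(x,\cdot)f}\ge c\sqrt{\alpha/\la_1}\,\log n .
\]
\end{enumerate}
\end{theo}

\noindent{\it Proof:} See Section~\ref{s:proof2}.

\smallskip\noindent{\it Comment:}
The parameter $\beta$ depends on the metric only. It is $O(h^2)$ for the graph distance of a graph with no $K_h$ minor \cite{KPR,FT}, and $O(\log N)$ when every ball is covered by $N\ge2$ balls of half the radius \cite{GKL}. Randomly shifted cubes give $\beta=4N$ for any subset of $\Z^N$ with the sup distance. Thus planar graphs, percolation clusters, and boxes with arbitrarily degenerate conductances all have wavelets of radius $O(\sqrt{\alpha/\la_k})$.

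The left inequality in \eqref{e:sharp} holds for any unit function with frequencies below $C\la_k$. So, on a vertex-transitive graph, a whole orthonormal basis can be localized as well as one function, up to universal factors in space and frequency. For other graphs we only claim optimality in the worst case.

\subsubsection{Smoothness, multiresolution and intertwining}

\begin{theo}\label{t:multi}
The basis of Theorem~\ref{t:basis} can be chosen with the following further properties.
\begin{enumerate}
\item For every $s\in\R$ and every $f$ of mean zero,
\[
\frac1{2C^{|s|}}\bra{f,L^sf}\le\sum_{k\ge1}\la_k^s\bra{f,\psi_k}^2\le2C^{|s|}\bra{f,L^sf}.
\]
\item For every $s>0$ there is a constant $M$, depending on $\gamma$ and $s$ only, such that for all $f$ and $k\ge1$,
\[
|\bra{f,\psi_k}|\le M\la_k^{-s}\nor{\Omega_{x_k,Mr_k}^{-1}\,L^sf}.
\]
\item For every $q>0$ there is $m$ such that $V=\operatorname{span}(\psi_0,\dots,\psi_{m-1})$ satisfies
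\[
E(q/C)\subset V\subset E(Cq).
\]
The space $V$ has an orthonormal basis $(\varphi_i)_{i<m}$ with $\nor{\Omega_{y_i,\,C_\gamma R(q/C)}\,\varphi_i}\le C_\gamma$ for some vertices $y_i$. Define $\Lambda:\ell_2(\mu)\to\R^m$ by $\Lambda f(i)=\bra{\varphi_i,f}$, and set $\bar L=\Lambda L\Lambda^*$. Then, for all $t\ge0$,
\[
\Lambda e^{-tL}=e^{-t\bar L}\Lambda\ \text{ on }E(q/C),\qquad
\nor{\Lambda e^{-tL}-e^{-t\bar L}\Lambda}\le2e^{-tq/C}.
\]
\end{enumerate}
\end{theo}

\noindent{\it Proof:} See Section~\ref{s:proof3}.

\smallskip\noindent{\it Comment:}
By (1), one localized basis diagonalizes every power of $L$ up to constants. By (2), a detail coefficient is small as soon as the signal is smooth \emph{near} $x_k$, which is the property behind wavelet compression.

In (3), the $\varphi_i$ change sign and $-\bar L$ need not be a Markov generator. The signs are unavoidable, even if orthonormality is relaxed to a bounded condition number. Take the hypercube $\{0,1\}^N$ with unit rates, and $q=2C$. Then $V$ has dimension greater than $N$ and consists of polynomials of degree at most $b=C^2$. Bonami's inequality $\nor f_4\le3^{b/2}\nor f_2$ on $V$ (see \cite{OD}) and H\"older's inequality give $\bra{\varphi,\ind}\ge3^{-b}$ for any non-negative unit $\varphi\in V$. The Gram matrix of a basis made of such functions has an eigenvalue larger than $9^{-b}N$, and another one at most $1$.

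\subsubsection{Infinite graphs}

\begin{theo}\label{t:infinite}
Let $\XX$ be countable and $w$ be irreducible and reversible with respect to a positive, possibly infinite, measure $\mu$. Assume that $\alpha<\infty$, that the balls of $d$ are finite, and that $R(q)<\infty$ for all $q>0$. Then $(\ker L)^\perp$ has an orthonormal basis $(\psi_i)$ such that, for some vertices $x_i$ and some $\omega_i>0$, the spectral measure of $\psi_i$ is carried by $[\omega_i/C,C\omega_i]$ and
\[
\nor{\Omega_{x_i,\,C_\gamma R(\omega_i/C)}\,\psi_i}\le C_\gamma .
\]
The bound of Theorem~\ref{t:heis}{\rm(2)} still holds, and $R(2q)\le\max(1,\Delta(q))$ on Cayley graphs. In particular, such a basis exists on every finitely generated amenable group.
\end{theo}

\noindent{\it Proof:} See the appendix.

\subsection{Wavelets on graphs and metric spaces}\label{s:earlier}

We refer to \cite{SNFOV} for a survey, and sort the closest constructions according to what they give up.

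The spectral graph wavelets of Hammond, Vandergheynst and Gribonval \cite{HVG} and their tight versions \cite{GBL} exist on every graph, but they are redundant frames. So are the recent wavelets of \cite{FB}, and the band-limited, almost exponentially localized systems of Coulhon, Kerkyacharian and Petrushev \cite{CKP}, which assume doubling and a Poincar\'e inequality.

The Haar bases of \cite{GNC} and the filter banks of Tremblay and Borgnat \cite{TB} have no redundancy and have small supports, but they are not band-limited. The latter use eigenfunctions of the blocks of a partition, as we do in a first step. The orthogonal filter banks of \cite{NO} are designed for bipartite graphs. The intertwining wavelets of \cite{ACGM2} form a non-orthogonal basis on any graph, with stability bounds that depend on hitting times of the subsample.

The diffusion wavelets of Coifman and Maggioni \cite{CM} and the orthonormal spline wavelets of Auscher and Hyt\"onen \cite{AH} are closer to our aim. Their localization is established under a doubling assumption. Owhadi's gamblets \cite{Ow} decompose elliptic operators with rough coefficients, with constants that depend on the ellipticity ratio. We know of no earlier proof of (W1)--(W3) for general weighted graphs, or for planar graphs with arbitrary weights.

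Higher-order Cheeger inequalities \cite{LOT,Li} are related: they produce $k$ disjointly supported functions of low energy. There a logarithmic loss in $k$ is unavoidable. We escape such a loss in frequency by allowing many functions in each block.

\subsection{Survival probabilities and common refinements}\label{s:heuristics}

Fix a frequency $q$. It is natural to cut the graph into blocks of small diameter, and to use the low Dirichlet modes of the blocks as filters. This fails for a generic partition, because some low-frequency function may live entirely near the boundaries. For general finite-range Hermitian operators the failure can be topological and beyond repair: a spectral band with non-zero Chern number has no well localized periodic orthonormal basis \cite{MPPT}.

The Markov property provides a repair. Let $u(x)$ be the probability that the process started at $x$ stays in its block up to an exponential time of parameter $q$. We choose the partition that maximizes $\bra{\ind,u}$. If a low-frequency function lived where $u$ is small, one of its level sets could profitably be made into a new block. Hence every low-frequency function keeps a fixed fraction of its mass when multiplied by $u$ (Proposition~\ref{p:partition}). Two spectral filters then turn the low modes of the blocks into a band-limited space $V_j$.

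A second difficulty remains. That $V_j\subset V_{j+1}$ both have localized bases does not imply that $V_{j+1}\ominus V_j$ has one; compare with the matrix completion problem of \cite{PR}. Moreover, the partitions at two consecutive scales are not nested. We pass through their common refinement. This splits the detail space into two parts, each of which is block diagonal for one of the two partitions.

The other ingredients are classical, and are credited where they are used.

\section{Preliminary results}\label{s:prelim}

Throughout this section $q>0$ is fixed, and
\[
q_0=2^{-12}q,\qquad r=2R(q_0),\qquad D=D(q)=10r .
\]

\subsection{Smooth cutoffs}

The first part of the next lemma is a localization formula of IMS type \cite{CFKS}, and the second one is a Combes--Thomas estimate \cite{CT}.

\begin{lem}\label{l:cutoff}
\begin{enumerate}
\item There are functions $(\xi_z)_{z\in\XX}$, with supports of diameter at most $D$, such that $\frac34\le\sum_z\xi_z^2\le1$ and, for all $f$,
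\[
\sum_z\EE(\xi_zf)\le2\EE(f)+16q_0\nor f^2 .
\]
\item If $h$ is $\frac1D$-Lipschitz, then $\nor{e^hK_qe^{-h}}\le2e^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $p$ satisfying \eqref{e:radius} with $r$ and $q_0$, and set $\chi_z(x)=\sqrt{p(x,z)}$. Let $h$ be $\frac1r$-Lipschitz and let $ph(x)=\sum_zp(x,z)h(z)$. For neighbours $x,y$,
\[
ph(x)-ph(y)=\sum_z\big(\chi_z(x)-\chi_z(y)\big)\big(\chi_z(x)+\chi_z(y)\big)\big(h(z)-h(x)\big).
\]
By \eqref{e:radius} and $d(x,y)\le1\le r$, the vectors $\big(\chi_z(x)(h(z)-h(x))\big)_z$ and $\big(\chi_z(y)(h(z)-h(x))\big)_z$ have Euclidean norms at most $1$ and $2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{e:smooth}
|ph-h|\le1,\qquad|ph(x)-ph(y)|\le3\rho(x,y)\quad\text{for neighbours }x,y .
\end{equation}

(1) Let $h_z=d(z,\cdot)/r$, $\eta_z=\min\big(1,(4-ph_z)_+\big)$ and $\xi_z=\chi_z\eta_z$. By \eqref{e:smooth}, $\eta_z$ equals $1$ within distance $2r$ of $z$ and vanishes beyond distance $5r$. Chebyshev's inequality gives $\frac34\le\sum_z\xi_z^2\le1$. For neighbours $x,y$, \eqref{e:smooth} also gives $\sum_z(\xi_z(x)-\xi_z(y))^2\le(\rho+3\rho)^2=16\rho(x,y)^2$. Hence
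\[
\sum_z\big(\xi_z(x)f(x)-\xi_z(y)f(y)\big)^2\le2\big(f(x)-f(y)\big)^2+32f(x)^2\rho(x,y)^2 .
\]
Multiply by $\frac12\mu(x)w(x,y)$, sum, and use \eqref{e:radius}.

(2) Let $\phi=ph$. For neighbours $|\phi(x)-\phi(y)|\le3$, and $\cosh t-1\le2t^2$ when $|t|\le3$. By reversibility, \eqref{e:smooth} and \eqref{e:radius},
\begin{align*}
\bra{f,e^\phi Le^{-\phi}f}&=\EE(f)-\sum_{x,y}\mu(x)w(x,y)f(x)f(y)\big(\cosh(\phi(x)-\phi(y))-1\big)\\
&\ge-18q_0\nor f^2\ge-\frac q2\nor f^2 .
\end{align*}
So $\nor{e^\phi K_qe^{-\phi}}\le2$, and we conclude with $|\phi-h|\le1$.
\end{proof}

\subsection{Partitions with maximal survival probability}

For a partition $\cA$ of $\XX$, set
\[
L_\cA=\sum_{A\in\cA}\ind_AL\ind_A,\qquad\EE_\cA(f)=\bra{f,L_\cA f}=\sum_{A\in\cA}\EE(\ind_Af).
\]
The operator $-L_\cA$ generates the process killed when it leaves its initial block. Since $(a-b)^2\le2a^2+2b^2$, we have $\EE\le2\EE_\cA$. Let $\cA\wedge\cB$ be the common refinement of $\cA$ and $\cB$. Applying the last inequality in each block of $\cB$ gives
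\begin{equation}\label{e:broken}
\EE_\cB\le2\,\EE_{\cA\wedge\cB}.
\end{equation}
The trivial partition $\cB=\{\XX\}$, for which $\EE_\cB=\EE$, is allowed here and in the next statement.

\begin{prop}\label{p:partition}
There are a partition $\cA$ into sets of diameter at most $D$ and a function $u:\XX\to[0,1]$ such that, for every $f$ and every partition $\cB$,
\begin{align}
\EE_{\cA\wedge\cB}(uf)&\le\EE_\cB(f)+q\nor f^2,\label{e:mult}\\
\nor f^2&\le2^8\Big(\bra{uf,f}+\frac1q\EE(f)\Big).\label{e:mass}
\end{align}
\end{prop}

\begin{proof}
For any partition $\cA$, let $u=q(q+L_\cA)^{-1}\ind$. This is the survival probability of Section~\ref{s:heuristics}, so $0\le u\le1$. It is the maximizer of
\[
J_\cA(v)=2\bra{\ind,v}-\nor v^2-\frac1q\EE_\cA(v).
\]
We call $\tau(\cA)=J_\cA(u)=\bra{\ind,u}$ the maximal value. Among the partitions into sets of diameter at most $D$, choose one that maximizes $\tau$.

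\emph{Proof of \eqref{e:mult}.} We use the ground state representation, as in \cite{ADFJM}. Expanding the squares and using $(q+L_\cA)u=q\ind$ and reversibility, we get
\[
\EE_\cA(uf)+q\nor{uf}^2=q\bra{uf,f}+\frac12\sum_{A\in\cA}\sum_{x,y\in A}\mu(x)w(x,y)u(x)u(y)\big(f(x)-f(y)\big)^2 .
\]
Therefore
\begin{equation}\label{e:ground}
\EE_\cA(uf)+q\nor{uf}^2\le q\bra{uf,f}+\EE(f).
\end{equation}
Apply this to the restriction of $f$ to each block of $\cB$, and sum, to obtain \eqref{e:mult}.

\emph{Creating a new block.} Let $S$ be a non-empty set of diameter at most $D$. Let $\cA^S$ be the partition made of $S$ and of the non-empty sets $A\setminus S$, $A\in\cA$. It is admissible, so $\tau(\cA^S)\le\tau(\cA)$. Take $h$ supported in $S$ and $\chi$ equal to $1$ on $S$. Since $u-u\chi$ vanishes on $S$,
\[
\tau(\cA^S)\ge J_{\cA^S}(u-u\chi+h)=J_\cA(u-u\chi)+2\bra{\ind,h}-\nor h^2-\frac1q\EE(h).
\]
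Since $u$ maximizes the quadratic functional $J_\cA$, \eqref{e:ground} gives
\[
J_\cA(u-u\chi)=\tau(\cA)-\nor{u\chi}^2-\frac1q\EE_\cA(u\chi)\ge\tau(\cA)-\bra{u,\chi^2}-\frac1q\EE(\chi).
\]
If moreover $0\le h\le1$, then $2h-h^2\ge\ind_{\{h=1\}}$, and we conclude that
\begin{equation}\label{e:move}
\mu(h=1)\le\bra{u,\chi^2}+\frac1q\big(\EE(h)+\EE(\chi)\big).
\end{equation}

\emph{Functions with small support.} Let $g\ge0$ have a support of diameter at most $D$. Following Maz'ya \cite{Maz}, set
\[
g_k=\min\big(1,(2^{-k}g-1)_+\big),\qquad k\in\Z .
\]
The functions $2^kg_k$ add up to $g$, and their increments along any edge have the same sign. Hence $\sum_k4^k\EE(g_k)\le\EE(g)$. Apply \eqref{e:move} with $S=\{g>2^k\}$, $h=g_k$ and $\chi=g_{k-1}$:
\[
\mu(g\ge2^{k+1})\le\bra{u,\ind_{\{g>2^{k-1}\}}}+\frac1q\big(\EE(g_k)+\EE(g_{k-1})\big).
\]
This is also true when $S$ is empty. We multiply by $4^k$ and sum over $k$. Pointwise,
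\[
\sum_k4^k\ind_{\{g\ge2^{k+1}\}}\ge\frac{g^2}{12},\qquad\sum_k4^k\ind_{\{g>2^{k-1}\}}\le\frac{16g^2}3 .
\]
It follows that
\begin{equation}\label{e:local}
\nor g^2\le64\bra{u,g^2}+\frac{60}q\,\EE(g).
\end{equation}
As $\EE(|g|)\le\EE(g)$, the sign condition on $g$ can be dropped.

\emph{Proof of \eqref{e:mass}.} Apply \eqref{e:local} to the functions $\xi_zf$ of Lemma~\ref{l:cutoff} and sum over $z$:
\[
\frac34\nor f^2\le64\bra{uf,f}+\frac{120}q\,\EE(f)+960\cdot2^{-12}\nor f^2 .
\]
Since $960\cdot2^{-12}<\frac14$, this gives \eqref{e:mass}.
\end{proof}

\subsection{Local operators}

Let $\cG_D$ be the set of bounded functions $g$ such that
\[
|g(x)-g(y)|\le1+\big(d(x,y)/D\big)^\gamma\qquad\text{for all }x,y .
\]
For an operator $T$ and $0\le\theta\le1$, set
\[
\nor T_{(\theta)}=\sup_{g\in\cG_D}\nor{e^{\theta g}Te^{-\theta g}}.
\]
These norms are submultiplicative, invariant under taking adjoints, and non-decreasing in $\theta$. Conjugation by $e^{isg}$ is isometric for real $s$, so the three lines theorem gives
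\begin{equation}\label{e:three}
\nor T_{(t\theta)}\le\nor T^{1-t}\nor T_{(\theta)}^{\,t},\qquad0\le t\le1 .
\end{equation}

We say that $T$ is \emph{local} at scale $D$, with constant $M\ge1$, if $\nor T_{(1/M)}\le M$. A subspace is local if its orthogonal projection is. Sums, products and adjoints of local operators are local, and an operator that is local at scale $D$ is local at any larger scale. In all statements of this kind, \emph{the constants in the conclusion depend only on $\gamma$ and on the constants in the hypotheses}.

Locality will be used through the following remark. Let $T$ be local with constant $M$, and let $v$ be a unit function supported in a set of diameter at most $D$ that contains $x$. Taking $g=(d(x,\cdot)/D)^\gamma$, we get
\begin{equation}\label{e:decay}
\nor{\Omega_{x,\,M^{1/\gamma}D}\,Tv}\le eM .
\end{equation}

Fix $\sigma\in(1,1/\gamma)$. We call \emph{filter} a compactly supported function $G$ on $\R$ in the Gevrey class of order $\sigma$, that is, with $|G^{(k)}|\le A^{k+1}k!^\sigma$ for some $A$ and all $k$. We use three standard facts (see \cite{Ho}). There are filters with values in $[0,1]$ that equal $1$ on a given compact interval and vanish outside a given neighbourhood of it. The product of a filter and a function analytic near its support is a filter. The Fourier transform of a filter satisfies $|\hat G(t)|\le A'\exp(-|t|^{1/\sigma}/A')$ for some $A'$.

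\begin{lem}\label{l:examples}
The following operators are local at scale $D=D(q)$:
\begin{enumerate}
\item any contraction that commutes with the $\ind_A$, $A\in\cA$, for some partition $\cA$ into sets of diameter at most $D$, and in particular multiplication by a function with values in $[0,1]$;
\item $G(K_q)$, for any filter $G$, with a constant that depends on $G$ and $\gamma$ only.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Any $g\in\cG_D$ oscillates by at most $2$ on each block, so $\nor T_{(1)}\le e^2$.

(2) If $h$ is $\frac1D$-Lipschitz, then by Lemma~\ref{l:cutoff} the entire function $\zeta\mapsto e^{\zeta h}K_qe^{-\zeta h}-K_q$ has norm at most $2e^2+1\le16$ on the unit disc. It vanishes at $0$. By Schwarz's lemma, $\nor{e^hK_qe^{-h}-K_q}\le16a$ whenever $h$ is $\frac aD$-Lipschitz with $a\le1$. As $K_q$ is self-adjoint, it follows that
\[
\nor{e^he^{itK_q}e^{-h}}\le e^{16a|t|},\qquad t\in\R .
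\]
Given $g\in\cG_D$ and $t$, set $\bar t=\max(1,|t|)$, $a=\bar t^{\,\gamma-1}$ and
\[
h(x)=\inf_y\big(g(y)+a\,d(x,y)/D\big).
\]
This function is $\frac aD$-Lipschitz, and $0\le g-h\le\sup_{s\ge0}(1+s^\gamma-as)\le1+\bar t^{\,\gamma}$. Hence $\nor{e^ge^{itK_q}e^{-g}}\le\exp(1+17\,\bar t^{\,\gamma})$. Since $1/\sigma>\gamma$, we can integrate this bound in $G(K_q)=\frac1{2\pi}\int\hat G(t)e^{itK_q}\,dt$.
\end{proof}

We write $U\sim U'$ if there is a local operator $\Phi$ with $\Phi^*\Phi=P_U$ and $\Phi\Phi^*=P_{U'}$. Such a $\Phi$ maps $U$ isometrically onto $U'$, and the relation is transitive. Two subspaces are \emph{linked} if $\nor{P_U-P_{U'}}\le\theta$ for a constant $\theta<1$. An operator $T$ is \emph{bounded below} on $U$ if $\nor{Tf}\ge\eta\nor f$ on $U$ for a constant $\eta>0$.

The next lemma combines orthonormalization by the inverse square root of a Gram matrix, which preserves decay \cite{Me,Ja}, with elementary facts on pairs of projections \cite{Ka}.

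\begin{lem}\label{l:calculus}
Let $U$ be a local subspace, and let $T$ be a local contraction that is bounded below on $U$.
\begin{enumerate}
\item $TU$ is local and $U\sim TU$.
\item If $U_1\subset U$ is local, then $U\ominus U_1\sim TU\ominus TU_1$.
\item If two contractions satisfy $\bra{T_1f,T_2f}\ge\eta\nor f^2$ on $U$, then they are bounded below on $U$, and $T_1U$ and $T_2U$ are linked.
\item If $U_1$ and $U_2$ are local and linked, then $P_{U_2}$ is bounded below on $U_1$ and maps it onto $U_2$. In particular $U_1\sim U_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The operator $N=P_U-P_UT^*TP_U$ is local, commutes with $P_U$, and satisfies $0\le N\le1-\eta^2$. By \eqref{e:three}, $\nor N_{(\theta)}\le1-\eta^2/2$ for a small enough constant $\theta>0$. The power series of $(1-N)^{-1/2}$ then shows that $\nor{(1-N)^{-1/2}}_{(\theta)}\le2/\eta^2$. So $\Phi=TP_U(1-N)^{-1/2}$ is local. It satisfies $\Phi^*\Phi=P_U$ and has range $TU$, whence $P_{TU}=\Phi\Phi^*$ is local.

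(2) By (1), $T_1=(1-P_{TU_1})T$ is a local contraction. It maps $U\ominus U_1$ onto $TU\ominus TU_1$. For $f\in U\ominus U_1$ we have $\nor{T_1f}=\inf_{f_1\in U_1}\nor{T(f-f_1)}\ge\eta\nor f$. Apply (1) to $T_1$.

(3) The first claim follows from the Cauchy--Schwarz inequality. Let $P_i$ be the projection onto $T_iU$. For $f\in U$,
\[
\eta\nor f^2\le\bra{T_1f,P_1T_2f}\le\nor f\,\nor{P_1T_2f},
\]
so $\nor{P_1T_2f}\ge\eta\nor{T_2f}$. Thus $\nor{(1-P_1)P_2}\le\sqrt{1-\eta^2}$, and the same bound holds with the indices exchanged. In the identity $P_1-P_2=P_1(1-P_2)-(1-P_1)P_2$, the two terms have orthogonal ranges and orthogonal initial spaces. So $\nor{P_1-P_2}\le\sqrt{1-\eta^2}$.

(4) Write $P_i=P_{U_i}$. On $U_1$ we have $\nor{P_2f}\ge(1-\theta)\nor f$. The operator $P_2P_1P_2=P_2-P_2(P_2-P_1)P_2$ is invertible on $U_2$, so $P_2U_1=U_2$. Apply (1).
\end{proof}

\section{Proof of Theorem~\ref{t:basis}}\label{s:proof1}

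Set
\[
\delta=2^{-9},\qquad\eps=2^{-12},\qquad B=2/\eps^2=2^{25},\qquad C=B^{11},\qquad q_j=B^{5j}\quad(j\in\Z).
\]
Let $D_j=D(q_j)$, which is non-increasing in $j$. Let $\cA_j$ and $u_j$ be given by Proposition~\ref{p:partition} for $q=q_j$. Let $W_j$ be the span of the eigenfunctions of $L_{\cA_j}$ with eigenvalue at most $B^2q_j$.

Call a subspace \emph{$\cA$-split} if it is stable under all the $\ind_A$, $A\in\cA$. Such a subspace has an orthonormal basis of functions each supported in a single block. If the blocks have diameter at most $D$, it is local at scale $D$ by Lemma~\ref{l:examples}. The space $W_j$ is $\cA_j$-split.

We will use two facts repeatedly. First, if $H\ge0$ is self-adjoint and $U$ is its spectral subspace for $[0,t]$, then
\begin{equation}\label{e:cheb}
\nor{f-P_Uf}^2\le\bra{f,Hf}/t .
\end{equation}
Second, by \eqref{e:mass},
\begin{equation}\label{e:keep}
\EE(f)\le\delta q_j\nor f^2\quad\Longrightarrow\quad\bra{u_jf,f}\ge\delta\nor f^2 .
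\end{equation}

In the next two subsections we fix $j$ and drop it from the notation. Objects of level $j+1$ carry a prime. Locality always refers to the scale $D_j$.

\subsection{The approximation spaces}

By Lemma~\ref{l:examples}, there are two local operators $c$ and $s$, which are functions of $L$ with values in $[0,1]$, such that
\begin{align*}
c&=1\ \text{ on }E(B^3q),&c&=0\ \text{ on }E(2B^3q)^\perp,\\
s&=0\ \text{ on }E(q/B),&s&=1\ \text{ on }E(2q/B)^\perp .
\end{align*}
Indeed $K_q$ has eigenvalues $(1+\la_k/q)^{-1}$, so we can take $c=G_1(K_q)$ and $s=1-G_2(K_q)$ for two filters that depend neither on $j$ nor on the graph. We define
\[
U=cW,\qquad V=(sU^\perp)^\perp .
\]

\begin{lem}\label{l:V}
The spaces $U$ and $V$ are local and linked. They are contained in $E(2B^3q)$, and $V$ contains $E(q/B)$. The local contraction $T=P_Vc$ is bounded below on $W$, maps $W$ onto $V$, and satisfies $T^*f=f$ for $f\in E(q/B)$.
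\end{lem}

\begin{proof}
For $v\in W$, \eqref{e:broken} gives $\EE(v)\le2B^2q\nor v^2$. By \eqref{e:cheb},
\begin{equation}\label{e:cv}
\nor{v-cv}\le\eps\nor v,\qquad v\in W .
\end{equation}
So $c$ is bounded below on $W$, and $U$ is local by Lemma~\ref{l:calculus}(1). Clearly $U\subset E(2B^3q)$.

Let $f\in E(2q/B)$. By \eqref{e:mult}, $\EE_\cA(uf)\le2q\nor f^2$. By \eqref{e:cheb}, the function $v=P_W(uf)$ satisfies $\nor{uf-v}\le\eps\nor f$. Since $cf=f$ and $2/B\le\delta$, \eqref{e:keep} gives
\[
\bra{f,cv}=\bra{f,v}\ge(\delta-\eps)\nor f^2\ge\frac\delta2\nor f^2 .
\]
As $cv\in U$ and $\nor{cv}\le\nor f$, we get $\nor{P_Uf}\ge\frac\delta2\nor f$. In other words,
\[
\nor{P_{E(2q/B)}P_{U^\perp}}^2=\nor{P_{U^\perp}P_{E(2q/B)}}^2\le1-\frac{\delta^2}4 .
\]
Since $s\ge1-P_{E(2q/B)}$, it follows that $\bra{h,sh}\ge\frac{\delta^2}4\nor h^2$ for $h\in U^\perp$. By Lemma~\ref{l:calculus}(3) and (1), $sU^\perp$ is local and linked with $U^\perp$. Hence $V$ is local and linked with $U$.

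The range of $s$ is orthogonal to $E(q/B)$, so $E(q/B)\subset V$. The space $E(2B^3q)^\perp$ is contained in $U^\perp$ and $s$ is the identity on it, so $V\subset E(2B^3q)$. The claims on $T$ follow from \eqref{e:cv}, Lemma~\ref{l:calculus}(4) and $T^*=cP_V$.
\end{proof}

Since $2B^3q\le B^4q=q'/B$, the lemma, applied at levels $j$ and $j+1$, gives
\begin{equation}\label{e:nested}
E(q/B)\subset V\subset E(q'/B)\subset V',\qquad U\subset E(q'/B).
\end{equation}

\subsection{The detail spaces}

\begin{lem}\label{l:detail}
There are an $\cA'$-split space $Z_1$, an $\cA$-split space $Z_2$, and an orthogonal decomposition $V'\ominus V=N_1\oplus N_2$ such that $Z_1\sim N_1$ and $Z_2\sim N_2$.
\end{lem}

\begin{proof}
Let $Y$ be the span of the eigenfunctions of $L_{\cA\wedge\cA'}$ with eigenvalue at most $Bq'$. It is both $\cA$-split and $\cA'$-split. Let $S=P_Yu'$, which is a local contraction.

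\emph{Step 1: three estimates.} For $y\in Y$, \eqref{e:broken} gives $\EE_{\cA'}(y)\le2Bq'\nor y^2$. By \eqref{e:cheb},
\begin{equation}\label{e:y}
\nor{y-P_{W'}y}\le\eps\nor y,\qquad y\in Y .
\end{equation}
For $v\in W$, \eqref{e:mult} at level $j+1$, with $\cB=\cA$, gives $\EE_{\cA\wedge\cA'}(u'v)\le(B^2q+q')\nor v^2\le2q'\nor v^2$. By \eqref{e:cheb},
\begin{equation}\label{e:S}
\nor{u'v-Sv}\le\eps\nor v,\qquad v\in W .
\end{equation}
Finally, $\EE(v)\le2B^2q\nor v^2\le\delta q'\nor v^2$ on $W$. By \eqref{e:keep} at level $j+1$,
\begin{equation}\label{e:uv}
\bra{u'v,v}\ge\delta\nor v^2,\qquad v\in W .
\end{equation}

\emph{Step 2: two block diagonal complements.} Set
\[
Z_1=W'\ominus P_{W'}Y,\qquad Z_2=Y\ominus SW .
\]
The operator $P_{W'}$ commutes with the indicators of the blocks of $\cA'$, so $P_{W'}Y$ and $Z_1$ are $\cA'$-split. The operator $S$ commutes with the indicators of the blocks of $\cA$, so $SW$ and $Z_2$ are $\cA$-split. All these spaces are therefore local. Consider the nested spaces
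\[
V'=T'W'\ \supset\ F_1=T'P_{W'}Y\ \supset\ F_2=T'P_{W'}SW .
\]
By Lemma~\ref{l:V}, $T'$ is bounded below on $W'$. By \eqref{e:y}, $T'P_{W'}$ is then bounded below on $Y$. Lemma~\ref{l:calculus} shows that $F_1$ and $F_2$ are local, and that
\begin{equation}\label{e:Z}
Z_1\sim V'\ominus F_1,\qquad Z_2\sim F_1\ominus F_2 .
\end{equation}

\emph{Step 3: from $F_2$ to $V$.} Let $v\in W$. By \eqref{e:nested}, $cv\in E(q'/B)$, so that $T'^*cv=cv$. By \eqref{e:y} and \eqref{e:S}, $\nor{P_{W'}Sv-u'v}\le2\eps\nor v$. Together with \eqref{e:cv} and \eqref{e:uv}, this gives
\[
\bra{T'P_{W'}Sv,\,cv}=\bra{P_{W'}Sv,\,cv}\ge\bra{u'v,v}-3\eps\nor v^2\ge\frac\delta2\nor v^2 .
\]
By Lemma~\ref{l:calculus}(3), $F_2$ is linked with $U$. By Lemma~\ref{l:V}, $U$ is linked with $V$. These three spaces are local and contained in $V'$. Taking complements in $V'$ only changes the sign of the difference of two projections, so it preserves links. By Lemma~\ref{l:calculus}(4),
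\[
V'\ominus F_2\ \sim\ V'\ominus U\ \sim\ V'\ominus V .
\]
Let $\Phi$ be a local operator realizing $V'\ominus F_2\sim V'\ominus V$. By \eqref{e:Z}, the spaces $N_1=\Phi(V'\ominus F_1)$ and $N_2=\Phi(F_1\ominus F_2)$ have the required properties.
\end{proof}

\subsection{Conclusion}

The proofs of Lemmas~\ref{l:V} and~\ref{l:detail} use Lemma~\ref{l:calculus} a fixed number of times, with absolute constants $\eta$, and involve only two consecutive levels. So all the locality constants are bounded by a number $M$ that depends on $\gamma$ only.

Take orthonormal bases of $Z_1$ and $Z_2$ made of functions supported in single blocks. Their images under the operators of Lemma~\ref{l:detail} form an orthonormal basis of $V_{j+1}\ominus V_j$. By \eqref{e:decay}, each element $\psi$ of this basis satisfies, for some vertex $x$,
\begin{equation}\label{e:wave}
\nor{\Omega_{x,\,M^{1/\gamma}D_j}\,\psi}\le eM .
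\end{equation}
By \eqref{e:nested}, it has its frequencies in
\[
I_j=\big(q_j/B,\ q_{j+2}/B\big]=\big(q_j/B,\ B^9q_j\big].
\]

By \eqref{e:nested} again, $V_j$ is the space of constants for very negative $j$, and the whole of $\ell_2(\mu)$ for large $j$. We thus obtain an orthonormal basis of $\ell_2(\mu)$ by putting $\psi_0=\ind$ first and then listing the levels in increasing order.

If $\psi_k$ belongs to level $j$, then
\[
\dim E(q_j/B)\le\dim V_j\le k<\dim V_{j+1}\le\dim E(q_{j+2}/B),
\]
which means that $\la_k\in I_j$. The endpoints of $I_j$ have ratio $B^{10}\le C$, and (1) follows. Moreover $2^{-12}q_j\ge\la_k/C$, so that $D_j=20R(2^{-12}q_j)\le20r_k$. Hence (2) follows from \eqref{e:wave}. \qed

\section{Proof of Theorem~\ref{t:heis}}\label{s:proof2}

\subsection{Upper bounds}

Let $a=4\sqrt{\alpha/q}$, so that $a\ge2$. The second condition in \eqref{e:radius} holds as soon as $\rho(x,y)\le4/a$ for all neighbours $x,y$.

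(1) Take $p(x,z)$ proportional to $e^{-2d(x,z)/a}$. For neighbours $x,y$, the ratio $\sqrt{p(y,z)/p(x,z)}$ lies in $[e^{-2/a},e^{2/a}]$. So $\rho(x,y)\le e^{2/a}-1\le4/a$. The normalizing constant of each row is at least $1$, so the $p(x,\cdot)$-measure of $\{d(x,\cdot)\ge t\}$ is at most $\min(1,ne^{-2t/a})$. Integrating against $2t\,dt$ gives a second moment $O(a^2\log^2n)$.

(2) Take a padded random partition for the radius $a$. For an outcome $\omega$ and a block $A$ of the corresponding partition, set
\[
v_x(\omega,A)=\min\big(1,\,d(x,\XX\setminus A)/a\big),
\]
with $d(x,\emptyset)=\infty$. This vanishes unless $x\in A$. View $v_x$ as a vector of the $L^2$ space of the pairs $(\omega,A)$, with the counting measure on blocks, and write $|\cdot|$ for its norm. Then $|v_x|^2\ge1/2$. For neighbours, $|v_x-v_y|^2\le2/a^2$, because at most two blocks contribute for each $\omega$. The unit vectors $\hat v_x=v_x/|v_x|$ thus satisfy
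\[
|\hat v_x-\hat v_y|\le\frac{2|v_x-v_y|}{|v_x|}\le\frac4a .
\]
Choose a point $z(A)$ in each set $A$, and let $p(x,z)$ be the squared norm of the restriction of $\hat v_x$ to $\{z(A)=z\}$. By the triangle inequality, $\rho(x,y)\le|\hat v_x-\hat v_y|\le4/a$. Since $p(x,\cdot)$ is supported within distance $\beta a$ of $x$, we get $R(q)\le\beta a$.

(3) Let $\Gamma$ be the group. The measure $\mu$ is uniform, so the average of $F(\pi^{-1}x)$ over $\pi\in\Gamma$ equals $\bra{\ind,F}$, for any function $F$ and any $x$. Take $o\in\XX$ and $f$ with $\nor f=1$ and $\EE(f)\le q$, and set
\[
p(x,z)=\frac1{|\Gamma|}\sum_{\pi\,:\,\pi o=z}f(\pi^{-1}x)^2 .
\]
This is a stochastic matrix, and $\sum_zp(x,z)d(x,z)^2=\nor{d(o,\cdot)f}^2$. By the triangle inequality,
\[
\sum_yw(x,y)\rho(x,y)^2\le\frac1{|\Gamma|}\sum_\pi\sum_yw(x,y)\big(f(\pi^{-1}x)-f(\pi^{-1}y)\big)^2=2\EE(f)\le2q .
\]
So $R(2q)\le\max(1,\Delta(q))$. The right inequality in \eqref{e:sharp} now follows from Theorem~\ref{t:basis}(2). The left one holds because $\EE(\psi_k)\le C\la_k$.

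\subsection{The lower bound}

Take a $3$-regular expander on $N\ge\ell$ vertices, with $N$ large. Replace each edge by a path of length $\ell$, and call $H$ the resulting graph, with unit rates. It has between $N\ell$ and $\frac32N\ell$ vertices.

The spectral gap of $H$ is at least $c_0/\ell^2$, for a constant $0<c_0\le1$. To see this, let $f$ have zero sum on the original vertices, and let $Q$ be the sum of its squared increments along the edges of $H$. By expansion and the Cauchy--Schwarz inequality along each path, the sum of $f^2$ over the original vertices is $O(\ell Q)$. Comparing every other vertex with an end of its path, the sum of $f^2$ over $H$ is $O(\ell^2Q)$.

Let $\XX=H\times\{-1,1\}$, where the sign flips at rate $c_0/(4A\ell^2)$. Then $\la_1=c_0/(2A\ell^2)$, and all the other non-zero eigenvalues are at least $2A\la_1$. A unit function $f$ with frequencies in $[\la_1/A,A\la_1]$ is therefore plus or minus the sign coordinate, and $f^2=1$. A ball of radius $\frac\ell2\log_2N$ contains $O(\ell\sqrt N)$ vertices, which is less than $n/2$ for large $N$. Hence, for every $x$,
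\[
\nor{d(x,\cdot)f}\ge\frac\ell4\log_2N .
\]
Since $n\le3N^2$ and $3\le\alpha\le4$, this proves (4). \qed

\section{Proof of Theorem~\ref{t:multi}}\label{s:proof3}

We use the basis and the notation of Section~\ref{s:proof1}.

(1) Let $f$ have mean zero, and let $f_j$ be its projection onto $V_{j+1}\ominus V_j$. The intervals $I_j$ and $I_{j'}$ are disjoint when $|j-j'|\ge2$, so $L^{s/2}f_j$ and $L^{s/2}f_{j'}$ are then orthogonal. Separating even and odd levels, we get
\[
\bra{f,L^sf}\le2\sum_j\bra{f_j,L^sf_j}\le2C^{|s|}\sum_{k\ge1}\la_k^s\bra{f,\psi_k}^2 .
\]
Let $\tilde L$ be the operator defined by $\tilde L\psi_k=\la_k\psi_k$. We have shown that $L^s\le2C^{|s|}\tilde L^s$ on $\ind^\perp$, for every real $s$. Inversion reverses the order of positive operators. Applied with exponent $-s$, this gives $\tilde L^s\le2C^{|s|}L^s$, which is the other inequality.

(2) There is a filter $G$, depending on $s$ and $\gamma$ only, such that $G\big((1+t)^{-1}\big)=t^{-s}$ for $1/B\le t\le B^9$. If $\psi_k$ belongs to level $j$, then $\psi_k=q_j^{-s}L^sG(K_{q_j})\psi_k$, and so
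\[
\bra{f,\psi_k}=q_j^{-s}\bra{L^sf,\,G(K_{q_j})\psi_k}.
\]
By Lemma~\ref{l:examples}, $G(K_{q_j})\psi_k$ is again the image, under a local operator, of a unit function supported in one block. We conclude with \eqref{e:decay}, the Cauchy--Schwarz inequality, and the bounds $\la_k\le B^9q_j$ and $D_j\le20r_k$.

(3) Take $V=V_j$, where $q_j\le q<q_{j+1}$. The inclusions follow from \eqref{e:nested}. By Lemmas~\ref{l:V} and~\ref{l:calculus}(1), $W_j\sim V_j$. The image of a basis of $W_j$ supported in single blocks is the required basis $(\varphi_i)$, by \eqref{e:decay} and $D_j\le20R(q/C)$.

The map $\Lambda$ identifies $V$ with $\R^m$, and $\bar L$ with the restriction of $P_VL$ to $V$. The subspace $E=E(q/C)$ of $V$ is invariant under $L$ and $P_VL$, which agree on it. This gives the exact intertwining on $E$. If $f\perp E$, then $\nor{e^{-tL}f}\le e^{-tq/C}\nor f$. Moreover $P_Vf$ belongs to $V\ominus E$, which is invariant under $P_VL$, and on which this operator is at least $q/C$. So $\nor{e^{-t\bar L}\Lambda f}\le e^{-tq/C}\nor f$ as well, and the last bound follows. \qed

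\appendix
\section{Proof of Theorem~\ref{t:infinite}}

The operator $L$ is bounded, since $\alpha<\infty$. The only step that needs a new argument is the choice of the partition in Proposition~\ref{p:partition}.

Let $\XX_N$ be finite sets increasing to $\XX$. Maximize $\tau$ over the partitions of $\XX_N$ into sets of diameter at most $D$. Here $J_\cA$ is restricted to functions supported in $\XX_N$, and $\EE$ is still the Dirichlet form of the whole graph. The proof of \eqref{e:local} applies to every $g$ whose support is contained in $\XX_N$ and has diameter at most $D$.

Balls are finite, so each vertex has only finitely many possible blocks. Along a subsequence, the block of every vertex is eventually constant, and the limiting blocks form a partition $\cA$ of $\XX$. The restriction of $u$ to a block depends on that block only. Hence \eqref{e:local} holds for $\cA$ and for every $g$ with support of diameter at most $D$. Inequality \eqref{e:ground} holds block by block. Inequalities \eqref{e:mult} and \eqref{e:mass} follow as before.

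The rest of Sections~\ref{s:prelim} and~\ref{s:proof1} applies with $E(t)$, $W$ and $Y$ understood as spectral subspaces. The images of subspaces considered there are closed, because the operators involved are bounded below on them. Lemma~\ref{l:cutoff}(2) is only needed for bounded $h$. To prove \eqref{e:decay}, use the functions $\min(g,N)\in\cG_D$ and let $N$ tend to infinity. By \eqref{e:nested}, $V_j=\ell_2(\mu)$ for large $j$, and $\bigcap_jV_j=\ker L$. So the bases of the spaces $V_{j+1}\ominus V_j$ together form an orthonormal basis of $(\ker L)^\perp$. We take $\omega_i=q_j$ at level $j$.

The proof of Theorem~\ref{t:heis}(2) does not use the finiteness of $\XX$. On a Cayley graph, with the counting measure, left-invariant rates and the word metric, take $p(x,z)=f(z^{-1}x)^2$. The computation of Section~\ref{s:proof2} gives $R(2q)\le\max(1,\Delta(q))$. If the group is amenable, normalized indicators of F\o lner sets show that $\Delta(q)<\infty$ for all $q>0$. \qed

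\end{document}
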